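\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\setC}{\mathbb{C}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\bar\Gamma}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The cohomology of the mapping class group with coefficients in
algebraic functions on the $\SL_2(\setC)$ and $\SL_3(\setC)$ moduli
spaces, up to the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be the mapping class group of a compact surface of genus
$g$ with $r$ boundary components, and let $\cO$ be the space of
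algebraic functions on its $\SL_2(\setC)$ or $\SL_3(\setC)$ moduli
space. We prove that $H^j(\Gamma,\cO/\cO^\Gamma)$ vanishes for all
$j<3g-3+r$ and is infinite-dimensional for $j=3g-3+r$. The vanishing
persists after tensoring with any representation of $\Gamma$.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with
$r\ge0$ boundary components, and assume that
\[
  \xi=3g-3+r\ge1 .
\]
Write $\Gamma$ for its mapping class group, with the boundary fixed
pointwise. For $n=2$ or $3$, let $\cO$ be the ring of algebraic
functions on the moduli space of flat $\SL_n(\setC)$ connections over
$\Sigma$. We will see that the invariant subring $\cO^\Gamma$ is
generated by the class functions of the boundary holonomies, so that
$\cO^\Gamma=\setC$ for a closed surface. Andersen and Villemoes
\cite{AV08} showed that $H^1(\Gamma,\cO)=0$ when $n=2$ and $g\ge2$. Our
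main result extends this to the largest possible range of degrees.

\begin{theorem}\label{thm:main}
Let $n=2$ or $3$.
\begin{enumerate}
\item[(a)] For every complex representation $W$ of $\Gamma$, of finite
or infinite dimension, the natural map
\[
  H^j(\Gamma,W)\otimes\cO^\Gamma\longrightarrow H^j(\Gamma,W\otimes\cO)
\]
is an isomorphism for all $j<3g-3+r$.
\item[(b)] For $W=\setC$ and $j=3g-3+r$, this map is injective and its
cokernel is infinite-dimensional.
\end{enumerate}
\end{theorem}

For $g\ge2$ we have $\xi\ge3$ and $H^1(\Gamma,\setC)=0$. So the theorem
of \cite{AV08} is the case $n=2$, $j=1$, $W=\setC$. For a closed
surface, Theorem~\ref{thm:main} gives
$H^j(\Gamma,\cO)\cong H^j(\Gamma,\setC)$ for $j\le3g-4$; in the stable
range the right-hand side is known by \cite{MW07}. Taking
$W=\setC[\Gamma/\Gamma']$ shows that (a) also holds for every subgroup
$\Gamma'$ of finite index. We know of no earlier result on these groups
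in degrees $j\ge2$, or for $n=3$.

From \cite{AV08} we keep the first step, which is to split $\cO$
according to the orbits of a basis of multicurves. There the summands
are compared with their duals, using \cite{AV07} and Villemoes' theorem
on almost invariant colorings \cite{Vil08}. We apply Harer's duality
theorem \cite{Har86} instead, following the use made of it for
high-degree cohomology in \cite{CFP12,BBP20}. Our main observation is
that the stabilizer of a multicurve preserves an acyclic subcomplex of
the curve complex, outside which it acts with finite stabilizers. The
relative chain complex is analogous to Broaddus' resolution of the
Steinberg module by filling arc systems \cite{Bro12}, and its length
gives the bound in (a). The classes in (b) come from doubling a surface
along its boundary.

\section{Motivation}

The question treated in \cite{AV08} arose in Andersen's work
\cite{And06} on star products on the $\SU(n)$ moduli space. Vanishing
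of the first cohomology of $\Gamma$ with coefficients in the smooth
functions would imply that an equivalence class of star products has at
most one invariant member. The smooth statement was proved for the
abelian moduli space in genus at least three in \cite{AV12}.

For algebraic functions, Theorem~\ref{thm:main} settles the
corresponding question for $\SL_3$, and it locates the first degree in
which the non-invariant functions carry any cohomology. It applies
equally to the skein algebras which quantize $\cO$, at any non-zero
value of the parameter, because they have the same bases and are
therefore the same $\Gamma$-modules. We make no claim about smooth
functions, nor about $n\ge4$, where we do not have a basis like the one
used below.

\section{Splitting the coefficient module}

All modules are complex vector spaces. Let $S$ be the interior of
$\Sigma$, viewed as a surface with $r$ punctures, and let $\bG$ be its
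pure mapping class group. There is a central extension
\begin{equation}\label{eq:central}
  1\to\setZ^r\to\Gamma\to\bG\to1
\end{equation}
whose kernel is generated by the boundary twists and acts trivially on
$\cO$. Both $\Gamma$ and $\bG$ are of type $FP_\infty$, so their
cohomology commutes with direct sums.

A \emph{cap} is a disc in $S$ with at most one puncture, and a simple
closed curve is \emph{essential} if it bounds no cap. The curve complex
$\cC$ has the isotopy classes of essential curves as vertices. Its
simplices are the non-empty sets of vertices with pairwise intersection
number zero, and its dimension is $\xi-1$. We will use the following
consequence of the Alexander trick \cite[Chapter~2]{FM12}.
\begin{enumerate}
\item[($*$)] If all complementary regions of a finite graph in $S$ are
caps, then only finitely many mapping classes have a representative
preserving the graph.
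\end{enumerate}

Call a subgroup $K\subseteq\bG$ \emph{small} if it is finite or
preserves a simplex of $\cC$. Call a $\bG$-module \emph{thin} if it is
a direct sum of induced modules
$\Ind_K^{\bG}N=\setC\bG\otimes_{\setC K}N$, with $K$ small and $N$
arbitrary. Since $V\otimes\Ind_K^{\bG}N\cong\Ind_K^{\bG}(V\otimes N)$,
the tensor product of a thin module with any $\bG$-module is thin.

A \emph{multicurve} is an isotopy class of finite, possibly empty,
unions of disjoint non-contractible simple closed curves. A
\emph{non-elliptic web} is a disjoint union of oriented
non-contractible loops and of embedded oriented trivalent graphs whose
vertices are sources or sinks, such that no complementary region is a
disc with two or four sides. Webs are taken up to isotopy and up to
exchanging two adjacent parallel loops.

\begin{theorem}\label{thm:basis}
The space $\cO$ has a basis $B$, indexed $\Gamma$-equivariantly by
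multicurves if $n=2$ and by non-elliptic webs if $n=3$. The function
attached to a multicurve or web is the product of those attached to its
components, and each of these depends only on the restriction of the
connection to that component.
\end{theorem}

For $n=2$ see \cite{BFKB99,CM12}. For $n=3$, Sikora \cite{Sik01}
identifies the algebra of webs with the invariant functions on the
representation scheme. This scheme is smooth if $r>0$, and reduced for
closed surfaces by \cite[Section~11]{Sim94}. The basis is due to Sikora
and Westbury \cite{SW07}; we use the formulation in
\cite[Section~3]{FS22}.

\begin{lemma}\label{lem:stab}
Let $D\in B$. Either the stabilizer $\bG_D$ is small, or $D$ is a
polynomial in class functions of the boundary holonomies.
\end{lemma}

\begin{proof}
The unoriented graph underlying $D$ is well defined up to isotopy. Let
$U$ be a regular neighbourhood of it. If $U$ has essential boundary
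curves, their classes form a simplex preserved by $\bG_D$.

Suppose that every boundary curve of $U$ bounds a cap. If some
component of $U$ has only caps as complementary regions, it is the only
such component, because the others lie in these caps. Then $\bG_D$ is
finite by ($*$). Otherwise each component of $U$ lies in a cap bounded
by one of its own boundary curves. These caps are nested or disjoint,
since $\chi(S)<0$. Hence $D$ lies in a disjoint union of caps, and the
second alternative holds.
\end{proof}

Basis elements of the second kind are invariant, while small subgroups
have infinite index. So the elements of the second kind span
$\cO^\Gamma$, and
\begin{equation}\label{eq:split}
  \cO=\cO^\Gamma\oplus\cO',\qquad
  \cO'=\bigoplus_D\setC[\bG/\bG_D],
\end{equation}
where $D$ runs over representatives of the remaining orbits in $B$. The
module $\cO'$ is thin.

\section{The dualizing module}

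Put $m=2g-2$ if $r=0$, $m=2g-3+r$ if $g,r>0$, and $m=r-4$ if $g=0$. Let
$\nu=2\xi-1-m$. Since $m\le\xi-1$, we have $\nu\ge\xi$.

\begin{theorem}[Harer \cite{Har86}]\label{thm:harer}
The reduced homology of $\cC$ is concentrated in degree $m$, and $\bG$
is a virtual duality group of dimension $\nu$ with dualizing module
$\tilde H_m(\cC;\setZ)$. Consequently, with
$\St=\tilde H_m(\cC;\setC)$,
\[
  H^j(\bG,M)\cong H_{\nu-j}(\bG,\St\otimes M)
\]
for every $\setC\bG$-module $M$ and every $j$.
\end{theorem}

In homology, Shapiro's lemma applies to induced modules \cite{Bro82}.
Thus for any subgroup $K\subseteq\bG$ and any $K$-module $N$,
\begin{equation}\label{eq:shapiro}
  H^j(\bG,\Ind_K^{\bG}N)\cong H_{\nu-j}(K,\St\otimes N).
\end{equation}
It remains to understand $\St$ as a module over a small subgroup.

\section{Filling systems of curves}

\subsection{An acyclic subcomplex}

Fix a simplex $\delta$ of $\cC$. For a simplex $\sigma$, let
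$Z(\sigma)$ be the set of vertices having intersection number zero with
every curve of $\sigma$ and of $\delta$. We say that $\sigma$
\emph{fills with $\delta$} if $Z(\sigma)$ is empty.

\begin{lemma}\label{lem:fill}
If $Z(\sigma)$ is empty, then only finitely many mapping classes
preserve both $\sigma$ and $\delta$. If $Z(\sigma)$ is non-empty, it
contains a curve having intersection number zero with all its elements.
\end{lemma}

\begin{proof}
Represent the curves of $\sigma$ and $\delta$ by geodesics for a
complete hyperbolic metric, and let $U$ be a regular neighbourhood of
their union. The geodesic of a curve in $Z(\sigma)$ either misses this
union or is one of its connected components. In both cases the curve
can be isotoped off $U$. Therefore any essential boundary curve of $U$
belongs to $Z(\sigma)$ and has intersection number zero with all of
$Z(\sigma)$.

Suppose that $U$ has no essential boundary curve. No component of $U$
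lies in a cap, so all complementary regions of $U$ are caps. Then
$Z(\sigma)$ is empty. A mapping class preserving $\sigma$ and $\delta$
has a representative preserving the union of the geodesics, by the
Alexander method \cite[Section~2.3]{FM12}, and ($*$) applies.
\end{proof}

The simplices which do not fill with $\delta$ form a subcomplex
$Y_\delta\subseteq\cC$.

\begin{lemma}\label{lem:acyclic}
The complex $Y_\delta$ is acyclic.
\end{lemma}

\begin{proof}
We use a filtration by ``bad'' vertices of the standard kind, cf.\
\cite{HV17}. Call a vertex \emph{good} if it lies in $Z(\delta)$, and
\emph{bad} otherwise. The full subcomplex $X\subseteq\cC$ on the good
vertices lies in $Y_\delta$ and is a cone with apex any vertex of
$\delta$. So it suffices to show that $C_*(Y_\delta,X)$ is acyclic.

A simplex of $Y_\delta$ outside $X$ is uniquely a union
$\beta\sqcup\tau$, where $\beta\in Y_\delta$ consists of bad vertices
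and $\tau$ is a possibly empty set of good ones. Fix $\beta$, and let
$X_\beta$ be the full subcomplex on $Z(\beta)$. The sets $\tau$ which
occur are exactly the empty set and the simplices of $X_\beta$. Indeed,
the vertices of $\tau$ must lie in $Z(\beta)$. Conversely, if $\tau$ is
a simplex of $X_\beta$, then each of its vertices lies in
$Z(\beta\sqcup\tau)$, so $\beta\sqcup\tau\in Y_\delta$.

Filter $C_*(Y_\delta,X)$ by the number of bad vertices. The filtration
is finite, and its quotients are direct sums of shifts of the augmented
chain complexes of the $X_\beta$. By Lemma~\ref{lem:fill}, each
$X_\beta$ is a cone. Hence all the quotients are acyclic.
\end{proof}

\subsection{The cohomology of thin modules}

Let $F_*=C_*(\cC,Y_\delta;\setC)$ be the relative complex of oriented
simplicial chains. The space $F_p$ has one basis element for each
$p$-simplex which fills with $\delta$. In particular, $F_p=0$ for
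$p\ge\xi$.

\begin{proposition}\label{prop:model}
Let $K\subseteq\bG$ preserve $\delta$, and let $N$ be any $K$-module.
Then for all $j$,
\[
  H^j(\bG,\Ind_K^{\bG}N)\cong H_{2\xi-1-j}\bigl((F_*\otimes N)_K\bigr),
\]
where the subscript $K$ denotes coinvariants.
\end{proposition}

\begin{proof}
The group $K$ preserves $Y_\delta$. By Lemma~\ref{lem:acyclic} and
Theorem~\ref{thm:harer}, the homology of $F_*\otimes N$ is
$\St\otimes N$, concentrated in degree $m$. By Lemma~\ref{lem:fill},
each $F_p\otimes N$ is a direct sum of modules induced from finite
subgroups of $K$, so $H_i(K,F_p\otimes N)=0$ for $i>0$. The two
spectral sequences for the homology of $K$ with coefficients in the
complex $F_*\otimes N$ therefore collapse, and give
\[
  H_i(K,\St\otimes N)\cong H_{i+m}\bigl((F_*\otimes N)_K\bigr).
\]
Now put $i=\nu-j$ and use \eqref{eq:shapiro}.
\end{proof}

\begin{corollary}\label{cor:thin}
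If $M$ is thin, then $H^j(\bG,M)=0$ for all $j<\xi$.
\end{corollary}

\begin{proof}
We may assume that $M=\Ind_K^{\bG}N$ with $K$ small. If $K$ is finite,
\eqref{eq:shapiro} vanishes for $j\ne\nu$, and $\nu\ge\xi$. If $K$
preserves a simplex, apply Proposition~\ref{prop:model} and note that
$2\xi-1-j\ge\xi$.
\end{proof}

\subsection{The abelian moduli space}

The following consequence is not needed for Theorem~\ref{thm:main}. For
closed $\Sigma$, the algebraic functions on the $\setC^*$ moduli space
form the group ring of $H=H_1(\Sigma;\setZ)$.

\begin{proposition}
If $\Sigma$ is closed, then
$H^j(\Gamma,W\otimes\setC[H])\cong H^j(\Gamma,W)$ for every
representation $W$ and all $j<g$.
\end{proposition}

\begin{proof}
Let $x\in H$ be non-zero. Its stabilizer $\Gamma_x$ acts on the complex
of cycles of Bestvina, Bux and Margalit \cite{BBM10}. This is a
contractible complex of dimension $2g-3$ whose cells are indexed by
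non-empty oriented systems of disjoint essential curves, so its cell
stabilizers are small. Inducing its chain complex to $\Gamma$ and
tensoring with $W$ gives an exact sequence
\[
  0\to P_{2g-3}\to\dots\to P_0\to W\otimes\setC[\Gamma/\Gamma_x]\to0
\]
with all $P_i$ thin. By Corollary~\ref{cor:thin} and dimension
shifting, the last module has no cohomology in degrees below
$(3g-3)-(2g-3)=g$. Now sum over the orbits of $\Gamma$ in $H$.
\end{proof}

\section{The middle degree}

For a simplex $\delta$, let $K_\delta\subseteq\bG$ be the subgroup
fixing each vertex of $\delta$. This section is devoted to

\begin{proposition}\label{prop:sharp}
There is a simplex $\delta$ with
$H^\xi(\bG,\setC[\bG/K_\delta])\ne0$.
\end{proposition}

By Proposition~\ref{prop:model} and the vanishing of $F_\xi$, this
group is the space of cycles in $(F_{\xi-1})_{K_\delta}$. If $\xi=1$,
take any vertex $\delta$. The space in question then has a basis
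indexed by the $K_\delta$-orbits of the other vertices, so it is
non-zero. This covers $(g,r)=(0,4)$ and $(1,1)$. We next treat closed
surfaces, and then pass from $r$ to $r+1$.

\subsection{Closed surfaces}

Let $r=0$ and $g\ge2$. Choose $h\in\{0,1\}$ with $h\equiv g\pmod2$, and
put $b=g+1-2h$. Let $R$ be a compact oriented surface of genus $h$ with
$b$ boundary components. We identify $\Sigma$ with the double of $R$,
and write $\iota$ for the reflection exchanging the two halves. Since
$\chi(R)<0$, the components of $\partial R$ form a simplex $\delta$.
Put $K=K_\delta$.

Let $\cA$ be the complex of systems of disjoint, pairwise non-isotopic
essential arcs in $R$, where isotopies may move endpoints along
$\partial R$. A maximal system has $6h-6+3b=\xi$ arcs and cuts $R$ into
hexagons. Let $\cA_\infty$ be the subcomplex of systems with a
complementary region other than a disc. Let $Q$ be the pure mapping
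class group of the interior of $R$. It acts on $\cA$ with finitely many
orbits of simplices, and with finite stabilizers outside $\cA_\infty$.

The cell decomposition of decorated Teichm\"uller space
\cite{Har86,Pen87} is a homeomorphism
\begin{equation}\label{eq:cells}
  |\cA|\setminus|\cA_\infty|\cong
  \mathcal{T}_{h,b}\times\operatorname{int}\Delta^{b-1},
\end{equation}
natural with respect to all homeomorphisms of $R$. Here
$\mathcal{T}_{h,b}$ is the Teichm\"uller space of the interior of $R$,
and the vertices of $\Delta^{b-1}$ correspond to the components of
$\partial R$. Orient the manifold \eqref{eq:cells}. This orients every
maximal simplex $T$ of $\cA$, and we write $[T]$ for the resulting
chain.

\begin{lemma}\label{lem:orient}
Let $f$ be a homeomorphism of $R$, orientation-preserving or not, which
maps each boundary component to itself. Then $f_*[T]=[f(T)]$ for every
maximal simplex $T$.
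\end{lemma}

\begin{proof}
The map $f$ acts trivially on $\Delta^{b-1}$, and holomorphically or
antiholomorphically on $\mathcal{T}_{h,b}$. The complex dimension of
$\mathcal{T}_{h,b}$ is $3h-3+b=g+h-2$, which is even. So $f$ preserves
the orientation of \eqref{eq:cells}.
\end{proof}

Summing over representatives of the $Q$-orbits of maximal simplices,
put
\[
  z=\sum_T\frac1{|Q_T|}\,[T]\ \in\ C_{\xi-1}(\cA,\cA_\infty;\setC)_Q .
\]
This is a cycle. Indeed, counting orbits of pairs $\alpha\subset T$
gives
\[
  \partial z=\sum_\alpha\frac1{|Q_\alpha|}
  \sum_{T\supset\alpha}[T:\alpha]\,[\alpha],
\]
where $\alpha$ runs over oriented representatives of the orbits of
codimension one simplices outside $\cA_\infty$. Since \eqref{eq:cells}
is an oriented manifold, each $\alpha$ lies in exactly two maximal
simplices, with opposite incidence numbers $[T:\alpha]$.

An arc $a$ doubles to a simple closed curve $\hat a=a\cup\iota(a)$. The
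double of a hexagon along three alternating sides is a pair of pants,
so a maximal system $T$ doubles to a pants decomposition $\hat T$.
Hence doubling is a simplicial map $\cA\to\cC$, injective on each
simplex. The complementary regions of $\hat T\cup\delta$ are hexagons,
so these curves are in minimal position and $\hat T$ fills with
$\delta$.

If $\alpha\in\cA_\infty$, then $R\setminus\alpha$ contains a simple
closed curve which is non-contractible in $R$. It is essential in
$\Sigma$ and can be taken disjoint from $\delta$ and $\hat\alpha$.
Thus $\cA_\infty$ maps into $Y_\delta$. Doubling homeomorphisms gives a
compatible homomorphism $Q\to K$. Therefore $z$ maps to a cycle
\[
  \hat z=\sum_T\frac1{|Q_T|}\,[\hat T]\ \in\ (F_{\xi-1})_K ,
\]
where $[\hat T]$ is the image of $[T]$.

\begin{lemma}
The cycle $\hat z$ is non-zero.
\end{lemma}

\begin{proof}
Suppose that $k\in K$ takes $\hat T$ to $\hat T'$, for maximal systems
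$T$ and $T'$. We claim that $k_*[\hat T]=[\hat T']$. Both
$\hat T\cup\delta$ and $\hat T'\cup\delta$ are in minimal position, and
no three of their curves intersect pairwise. By the Alexander method,
$k$ has a representative $f$ which preserves each curve of $\delta$ and
carries the curves of $\hat T$ onto those of $\hat T'$. One of $f$ and
$\iota f$ preserves $R$. Its restriction preserves each component of
$\partial R$ and takes $T$ to $T'$. Since $\iota$ preserves every
doubled arc, it induces the same bijection between arcs as $k$ does
between their doubles. The claim follows from Lemma~\ref{lem:orient}.

By the claim, there is a well-defined linear functional on $F_{\xi-1}$
which equals $1$ on every chain $k_*[\hat T]$ with $k\in K$, and
vanishes on all simplices not of the form $k\hat T$. It is
$K$-invariant, and its value on $\hat z$ is $\sum_T|Q_T|^{-1}>0$.
\end{proof}

This proves Proposition~\ref{prop:sharp} for closed surfaces.

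\subsection{Adding a puncture}

Assume that Proposition~\ref{prop:sharp} holds for $S$ and the simplex
$\delta$. Choose a curve $\delta_1$ of $\delta$, an orientation of it,
a point $p\in\delta_1$, and a narrow annulus $A$ with core $\delta_1$.
Let $S'=S\setminus\{p\}$, with pure mapping class group $\bG'$. Its
complexity is $\xi+1$. Replacing $\delta_1$ by the two boundary curves
of $A$ gives a simplex $\delta'$ for $S'$. Put $K'=K_{\delta'}$ and
$M'=\setC[\bG'/K']$. We will show that $H^{\xi+1}(\bG',M')\ne0$, which
completes the proof of the proposition.

Consider the Birman exact sequence \cite[Section~4.2]{FM12}
\[
  1\to\pi\to\bG'\to\bG\to1,\qquad\pi=\pi_1(S,p).
\]
Let $d\in\pi$ be the class of $\delta_1$, and let $L\subseteq K_\delta$
be the subgroup, of index at most two, which preserves the orientation
of $\delta_1$. Every element of $K'$, and every element of $L$, has a
representative which is the identity on $A$. It follows that $K'$ maps
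onto $L$ and fixes $d$. The group $K'\cap\pi$ therefore centralizes
$d$. It also contains the push of $p$ along $\delta_1$, which is a
product of twists in the curves of $\partial A$. Hence
$K'\cap\pi=\langle d\rangle$.

Let $\tilde L=\pi K'$ be the preimage of $L$, and put
$E=\setC[\tilde L/K']$.

\begin{lemma}\label{lem:tree}
We have $H^0(\pi,E)=0$, and $H^1(\pi,E)$ contains a trivial
one-dimensional $L$-submodule.
\end{lemma}

\begin{proof}
The group $\tilde L$ acts on the tree dual to the lifts of $\delta_1$
to the universal cover of $S$, cf.\ \cite{KLS09}. It preserves the
orientations of the edges given by the orientation of $\delta_1$. The
subgroup $K'$ fixes the edge dual to the lift through the base point,
and $\pi$ is transitive on edges with stabilizer
$\langle d\rangle=K'\cap\pi$. So the set of edges is $\tilde L/K'$.
Writing $V$ for the set of vertices, the augmented chain complex of the
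tree is an exact sequence of $\tilde L$-modules
\[
  0\to E\to\setC[V]\to\setC\to0 .
\]
A loop crossing $\delta_1$ essentially acts on the tree as a
non-trivial translation, so $\pi$ has no finite orbit in $V$. Thus
$\setC[V]^\pi=0$. It follows that $E^\pi=0$ and that the
$L$-equivariant connecting map $\setC\to H^1(\pi,E)$ is injective.
\end{proof}

We have $M'=\Ind_{\tilde L}^{\bG'}E$, and the cohomology of $\pi$
commutes with direct sums. Hence
\[
  H^q(\pi,M')\cong\Ind_L^{\bG}H^q(\pi,E).
\]
These modules are thin, and the one for $q=0$ is zero. By
Corollary~\ref{cor:thin}, the Hochschild--Serre spectral sequence has
$E_2^{s,q}=0$ whenever $s<\xi$ or $q=0$. Therefore
\begin{equation}\label{eq:birman}
  H^{\xi+1}(\bG',M')\cong
  H^\xi\bigl(\bG,\Ind_L^{\bG}H^1(\pi,E)\bigr).
\end{equation}
By Lemma~\ref{lem:tree}, the coefficient module on the right contains
$\setC[\bG/L]$. The quotient is again induced from $L$, so it has no
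cohomology in degree $\xi-1$. Thus $H^\xi(\bG,\setC[\bG/L])$ injects
into \eqref{eq:birman}. Finally, $L$ has finite index in $K_\delta$, so
$\setC[\bG/K_\delta]$ is a direct summand of $\setC[\bG/L]$. Hence
\eqref{eq:birman} is non-zero, as required.

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:split},
\[
  H^j(\Gamma,W\otimes\cO)\cong
  \bigl(H^j(\Gamma,W)\otimes\cO^\Gamma\bigr)\oplus
  H^j(\Gamma,W\otimes\cO'),
\]
and the map in the theorem is the inclusion of the first summand. The
boundary twists act trivially on $\cO'$, so the Hochschild--Serre
spectral sequence of \eqref{eq:central} for the second summand has
\[
  E_2^{s,q}=H^s\bigl(\bG,H^q(\setZ^r,W)\otimes\cO'\bigr).
\]
These coefficient modules are thin. By Corollary~\ref{cor:thin},
$E_2^{s,q}=0$ for $s<\xi$, which proves (a).

For $W=\setC$, the same spectral sequence identifies the cokernel in
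degree $\xi$ with
\begin{equation}\label{eq:coker}
  H^\xi(\bG,\cO')\cong\bigoplus_D H^\xi\bigl(\bG,\setC[\bG/\bG_D]\bigr).
\end{equation}
Let $\delta=\{\delta_1,\dots,\delta_k\}$ be as in
Proposition~\ref{prop:sharp}, and choose integers $0<m_1<\dots<m_k$. If
$n=2$, let $D$ consist of $m_i$ parallel copies of $\delta_i$ for each
$i$. If $n=3$, take $m_i$ copies of $\delta_i$ with each of its two
orientations. In both cases $D\in B$, and $\bG_D=K_\delta$ because the
$m_i$ are distinct. So $D$ contributes a non-zero summand to
\eqref{eq:coker}. Different choices of the $m_i$ give different orbits,
so there are infinitely many such summands. This proves (b).
\end{proof}

\end{document}
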